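# The complete bilinear formalism of the supersymmetric KdV hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the whole $N=1$ SUSY KdV hierarchy is equivalent to two bilinear residue identities for one even superfield $\tau$, which is unique up to a super-gauge factor. We then determine all the super-Hirota equations satisfied by these $\tau$ functions. They are spanned by Schur functions selected by their 2-cores, and their number is found in every weight.

## I. Introduction

The SUSY KdV equation of Manin, Radul and Mathieu [1,2] is the first member of a hierarchy of commuting flows. Its Lax operators, Hamiltonian structures and Darboux transformations are well understood [1–4]. Its bilinear theory is less complete. Bilinear hierarchies have been built from Lie superalgebras [5,6], but, as noted in [7], they were not related there to the nonlinear SUSY hierarchies.

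Carstea [7] derived the super-Hirota operator ${\bf S}_x$ from gauge invariance and bilinearized several equations, among them SUSY KdV:

$${\bf S}_x({\bf D}_t+{\bf D}_x^3)\,\tau\bullet\tau=0,\qquad \Phi=2D^3\log\tau .$$

This form had been found by McArthur and Yung [8]. According to [7], they also wrote the higher flows bilinearly, on the basis of a conjectured identity. Later work gave solitons with free fermionic parameters [9] and a bilinear Bäcklund transformation [10]. Recently Delisle and Jaouadi [11] classified single equations ${\bf S}_xP({\bf D}_x,{\bf D}_t)\tau\bullet\tau=0$ by the three-soliton condition.

In this paper we treat all the flows and all the bilinear equations together. Let $\bar s_\lambda({\bf D})$ be the Schur function in which the odd power sums are replaced by the Hirota operators ${\bf D}_1,{\bf D}_3,\dots$ and the even ones by zero. We prove that the SUSY KdV hierarchy is equivalent to the system

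$$
\begin{aligned}
\bar s_\lambda({\bf D})\,\tau\bullet\tau&=0 &&\text{whenever the 2-core of $\lambda$ is not empty},\\
{\bf S}_x\,\bar s_\lambda({\bf D})\,\tau\bullet\tau&=0 &&\text{whenever the 2-core of $\lambda$ is not a single box}.
\end{aligned}\tag{1.1}
$$

We also prove that every super-Hirota equation of the hierarchy is a linear combination of these. The equation of [7] is the case $\lambda=(2,1)$. To our knowledge, both the equivalence and the completeness are new. We have not compared (1.1) term by term with the conjectural system of [8], and we do not use that conjecture.

Our main tool is the BKP hierarchy [12]. The second line of (1.1) is the modified BKP identity of Jimbo and Miwa [13] for the pair $(\tau,D\tau)$. In the bosonic limit, the first line is Alexandrov's theorem that KdV $\tau$ functions solve BKP [14].

Section II collects the bosonic facts that we need. Section III puts the SUSY hierarchy in BKP form, and Section IV proves the equivalence. Section V constructs explicit solutions, proves completeness, and gives the first equations.

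## II. Standard bilinear formalism and Schur functions

The times are $t=(t_1,t_3,t_5,\dots)$, with $x=t_1$, $\partial_n=\partial/\partial t_n$ and $\partial=\partial_1$. All functions are formal power series in $t$. We put

$$\xi(t,z)=\sum_{n\ \rm odd}t_nz^n,\qquad [a]=(a,a^3/3,a^5/5,\dots),$$

and write $\langle\,\cdot\,\rangle$ for the coefficient of $z^0$. Let $\Gamma=\mathbb C[p_1,p_3,\dots]$, where $p_n$ has weight $n$. For $Q\in\Gamma$ the Hirota operator is

$$Q({\bf D})f\bullet g=Q(\partial_y)\,f(t+y)g(t-y)\big|_{y=0},\qquad p_n\mapsto\partial/\partial y_n .$$

We use the following result of Date, Jimbo, Kashiwara and Miwa [12]. Its proof uses only algebra and formal integration, so the coefficients may lie in any commutative $\mathbb C$-algebra.

**BKP theorem.** *Let $L=\partial+\sum_{j\ge1}a_j\partial^{-j}$ satisfy*

$$L^*=-\partial L\partial^{-1},\qquad \partial_nL=[B_n,L],\qquad B_n=(L^n)_+ .$$

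*Then there is an invertible $\tau$, unique up to a factor $c\exp(\sum c_nt_n)$, such that the operator $W=1+\sum w_j\partial^{-j}$ with symbol*

$$\hat w(t,z)=1+\sum w_jz^{-j}=\tau(t-2[z^{-1}])/\tau(t)\tag{2.1}$$

*satisfies*

$$L=W\partial W^{-1},\qquad W^*\partial W=\partial,\qquad \partial_nW=B_nW-W\partial^n .\tag{2.2}$$

*The function $w=\hat we^{\xi}$ obeys*

$$\langle w(t,z)\,w(t',-z)\rangle=1.\tag{2.3}$$

*Conversely, every invertible $\tau$ obeying (2.3) arises in this way.*

Define an operator on series in $y$ by

$$(ZF)(y)=\big\langle e^{2\xi(y,z)}F(y-2[z^{-1}])\big\rangle .$$

Then (2.3) says that $F(y)=\tau(t+y)\tau(t-y)$ satisfies $ZF=F$.

The eigenspaces of $Z$ are known from the basic representation of $A_1^{(1)}$ [15,16]. We derive them in the form needed later, using standard facts on partitions [17]. Removing dominoes from a partition $\lambda$ as long as possible leaves a staircase $(r,r-1,\dots,1)$ with $r\ge0$, called the 2-core. Let $\Gamma_r$ be spanned by the $\bar s_\lambda$ with this core.

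Suppose $\lambda$ has at most $N$ rows, and let $\nu$ of the numbers $\lambda_j+N-j$, $1\le j\le N$, be odd. Removing a domino does not change $\nu$. Evaluating on the staircase shows that $\nu=\nu(r,N)$ is given by

$$(-1)^N(1-2N+4\nu)=(-1)^r(2r+1).\tag{2.4}$$

In particular,

$$\nu(0,N)=\lfloor N/2\rfloor,\qquad \nu(1,2m)=m-1,\qquad \nu(1,2m-1)=m.\tag{2.5}$$

For $k=(k_1,\dots,k_N)$, let $\Delta(k)=\prod_{i<j}(k_i-k_j)$, and let $Q(k)$ be the value of $Q$ at $p_n=\sum k_i^n$. For $J\subset\{1,\dots,N\}$ put

$$Q_J(k)=2^{-N}\sum_{\sigma\in\{\pm1\}^N}\sigma_J\,\Delta(\sigma k)\,Q(\sigma k),\qquad \sigma_J=\prod_{i\in J}\sigma_i .\tag{2.6}$$

This is the part of $\Delta Q$ that is odd in the $k_i$ with $i\in J$ and even in the others.

**Lemma 1.**

*(i) $\Gamma=\bigoplus_r\Gamma_r$, and $\Gamma_r$ has Hilbert series $q^{r(r+1)/2}\prod_{j\ge1}(1-q^{2j})^{-1}$.*

*(ii) If $Q\in\Gamma_r$, then $Q_J=0$ unless $|J|=\nu(r,N)$. If $Q\in\Gamma$ and, for infinitely many $N$, $Q_J=0$ for all $J$ of size $\nu(r,N)$, then $Q$ has no component in $\Gamma_r$.*

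*(iii) $ZF=(-1)^r(2r+1)F$ if and only if $Q(\partial_y)F|_{y=0}=0$ for all $Q\in\Gamma_{r'}$ with $r'\ne r$.*

*Proof.* Let $\Lambda_r$ be the span of the ordinary Schur functions $s_\lambda$ with the $r$-th core. By the Murnaghan–Nakayama rule, $p_{2j}$ and $\partial/\partial p_{2j}$ preserve $\Lambda_r$. Hence so does the projection that sets the even power sums to zero. It follows that $\Gamma_r=\Lambda_r\cap\Gamma$ and $\Lambda_r=\Gamma_r\otimes\mathbb C[p_2,p_4,\dots]$. The 2-quotient shows that $\Lambda_r$ has Hilbert series $q^{r(r+1)/2}\prod(1-q^{2j})^{-2}$. This gives (i).

Part (ii) follows from $\Delta s_\lambda=\det(k_i^{\lambda_j+N-j})$, since different determinants have no monomial in common.

For (iii), define $Z^t$ on $\Gamma$ by $(Z^tQ)(\partial_y)F|_0=Q(\partial_y)ZF|_0$. Taking $F=\exp\sum_i\xi(y,k_i)$ gives

$$(Z^tQ)(k)=\Big\langle Q(k,z,z)\prod_i\frac{z-k_i}{z+k_i}\Big\rangle ,$$

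expanded at $z=\infty$. Divide by $z$ and sum the residues at $z=0$ and $z=-k_i$. A pair $k_i,-k_i$ drops out of $Q$, so we obtain

$$\Delta\,Z^tQ=(-1)^N\Big(1-2\sum_iT_i\Big)(\Delta Q),$$

where $T_i$ changes the sign of $k_i$. By (ii) and (2.4), $Z^t$ acts on $\Gamma_r$ as $(-1)^r(2r+1)$. These eigenvalues are distinct, which proves (iii). ∎

## III. The supersymmetric hierarchy

Superfields are elements of $\mathcal G[\theta][[t]]$, where $\mathcal G$ is any finitely generated complex Grassmann algebra. The covariant derivative is $D=\partial_\theta+\theta\partial$. Let $\Phi$ be an odd superfield and $u=D\Phi$. For an operator $P$ in $\partial$, we write $P_D$ for the result of applying $D$ to its coefficients.

Consider

$$M=D+\partial^{-1}\Phi,\qquad L=M^2=\partial+\partial^{-1}u+\partial^{-1}\Phi\,\partial^{-1}\Phi .\tag{3.1}$$

Related nonstandard Lax operators for SUSY KdV appear in [3,18]. The bosonic limit of $L$ is the known constrained BKP form of KdV; see the references in [14].

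The operator $L$ contains no $D$, and its coefficients are even. Since $\Phi$ is odd, $\partial L=\partial^2+u+\Phi\partial^{-1}\Phi$ is self-adjoint, so $L^*=-\partial L\partial^{-1}$. For odd $n$, the operator $L^n\partial^{-1}$ is then self-adjoint and has zero residue. Therefore

$$B_n=(L^n)_+=C_n\partial,\qquad B_n^*=-\partial C_n,$$

where $C_n=(L^n\partial^{-1})_+$ is a differential operator.

**Lemma 2.** *The flows*

$$\partial_n\Phi=\partial(C_n\Phi),\qquad n=1,3,5,\dots,\tag{3.2}$$

*are equivalent to $\partial_nM=[B_n,M]$. They commute, and they are the flows of the Manin–Radul hierarchy, normalized to have linear part $\partial^n\Phi$.*

*Proof.* We have $[B_n,M]=-(B_n)_D+[B_n,\partial^{-1}\Phi]$, which is an operator in $\partial$ alone. It equals $-[(L^n)_-,M]$, so it has negative order. The operators $(B_n)_D$ and $B_n\partial^{-1}\Phi$ are differential. Hence

$$[B_n,M]=-(\partial^{-1}\Phi B_n)_-=-\partial^{-1}\circ B_n^*(\Phi)=\partial^{-1}\circ(C_n\Phi)_x .$$

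This proves the equivalence. It also gives $\partial_nL=[B_n,L]$, and therefore the usual zero-curvature equations for the $B_n$. These imply $[\partial_m,\partial_n]M=0$, so the flows commute.

Since $B_3=\partial^3+3u\partial$, the third flow is

$$\partial_3\Phi=\Phi_{xxx}+3(\Phi D\Phi)_x .\tag{3.3}$$

This is SUSY KdV as written in [7], with time $-t_3$.

The Manin–Radul flows are local and commute with (3.3). The difference between the $n$-th of them and (3.2) is thus a local symmetry of (3.3) with no constant or linear part. If it is nonzero, its lowest homogeneous part has degree $d\ge2$ in the fields and commutes with the linear flow $\partial_3\Phi=\Phi_{xxx}$. Assign a wave number $\kappa_i$ to each of its $d$ factors $\Phi$ or $D\Phi$. The commutator then multiplies its symbol by $(\sum\kappa_i)^3-\sum\kappa_i^3\neq0$, which is a contradiction. ∎

Because the flows commute, each odd initial value $\Phi|_{t_3=t_5=\dots=0}$ extends to a unique solution of (3.2).

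## IV. The super-bilinear identity

For an even superfield $\tau$, put

$$F_0(y)=\tau(t+y)\tau(t-y),\qquad F_1(y)=D\tau(t+y)\,\tau(t-y)-\tau(t+y)\,D\tau(t-y).$$

The super-Hirota operators of [7] are then

$$Q({\bf D})\tau\bullet\tau=Q(\partial_y)F_0|_{y=0},\qquad {\bf S}_xQ({\bf D})\tau\bullet\tau=Q(\partial_y)F_1|_{y=0}.$$

We call an invertible even superfield a *$\tau$ function* if

$$ZF_0=F_0,\qquad ZF_1=-3F_1 .\tag{4.1}$$

By Lemma 1(iii), these identities are equivalent to (1.1). A *super-gauge factor* is $c\exp(\theta\gamma+\sum c_nt_n)$, where $c,c_n\in\mathcal G$ are even, $c$ is invertible, and $\gamma\in\mathcal G$ is odd. Such a factor multiplies $F_0$ and $F_1$ by a function independent of $y$, so it preserves (4.1).

**Theorem 1.** *The formula $\Phi=2D^3\log\tau$ is a bijection between $\tau$ functions modulo super-gauge factors and solutions of the SUSY KdV hierarchy. Moreover, an invertible even $\tau$ already gives a solution if it satisfies the subsystem*

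$${\bf S}_x\,\bar s_{(n-1,1)}({\bf D})\,\tau\bullet\tau=0,\qquad n=3,5,7,\dots\tag{4.2}$$

*Proof.* Steps 1–3 construct a $\tau$ function for a given solution $\Phi$. Step 4 proves the converse, and Step 5 proves uniqueness.

*Step 1: fixing the gauge.* By Lemma 2, $L$ solves the BKP hierarchy over the even part of $\mathcal G[\theta]$. Take $\tau$ and $W$ from the BKP theorem, and write

$$W^{-1}MW=D+\gamma,\qquad \gamma=W^{-1}W_D+W^{-1}\partial^{-1}\Phi W .$$

The operator $\gamma$ has negative order and odd coefficients. Since $M$ commutes with $L$ and with $\partial_n-B_n$, (2.2) shows that $\gamma$ commutes with $\partial$ and with $\partial_n-\partial^n$. Its coefficients therefore do not depend on $t$, and so $\gamma^2=0$. Now $(D+\gamma)^2=\partial$ gives $\gamma_D=0$, so the coefficients do not depend on $\theta$ either.

Next, (2.2) gives $\partial\gamma=W^*\partial W_D+W^*\Phi W$. The second term is self-adjoint. So is the first, as one sees by applying $D$ to the coefficients of $W^*\partial W=\partial$. Hence $\gamma=\sum_{n\ \rm odd}\gamma_n\partial^{-n}$.

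Multiply $\tau$ by $\exp(\frac12\theta\sum n\gamma_nt_n)$, which the BKP theorem allows. This replaces $W$ by $W(1-\theta\gamma)$ and makes the new $\gamma$ zero. Thus $\partial W_D+\Phi W=0$, that is,

$$(\partial+z)D\hat w+\Phi\hat w=0 .\tag{4.3}$$

*Step 2: the potential.* Put $\Psi=2D\log\tau$ and $v=e^{\xi}D\hat w$. Equation (4.3) and the last equation of (2.2) give

$$\partial v=-\Phi w,\qquad \partial_nv=(B_n)_D\,w+B_nv .$$

Define $G(t,t')=\langle v(t,z)w(t',-z)\rangle$. The operator $(B_n)_D$ annihilates constants, and $B_n=C_n\partial$. Using (2.3), the derivatives of $G$ with respect to $t$ are therefore

$$\partial G=-\Phi(t),\qquad \partial_nG=-(C_n\Phi)(t).$$

Also $G(t,t)=0$, because $D\hat w=O(z^{-1})$. Hence

$$G(t,t')=\Psi_0(t')-\Psi_0(t),\qquad\text{where}\quad \Psi_0(t)=-G(t,0),\quad \partial_n\Psi_0=C_n\Phi .$$

To identify $\Psi_0$, take $t'=t-2[a]$, so that $e^{\xi(t-t',z)}=(1+az)/(1-az)$. For any power series $f$ in $z^{-1}$,

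$$\Big\langle\frac{1+az}{1-az}\,f(z)\Big\rangle=2f(1/a)-f(\infty).\tag{4.4}$$

By (2.1), $\hat w(t-2[a],-1/a)=1/\hat w(t,1/a)$. Therefore

$$G(t,t-2[a])=2D\log\hat w(t,1/a)=\Psi(t-2[a])-\Psi(t).$$

So $\Psi-\Psi_0$ is invariant under $t\mapsto t-2[a]$. Expanding in $a$ shows that it is independent of $t$. We conclude that

$$\Phi=\Psi_x=2D^3\log\tau,\qquad G(t,t')=\Psi(t')-\Psi(t).$$

*Step 3: the identities.* The first identity of (4.1) is (2.3). Since $D\tau(t-2[z^{-1}])=\tau(t)(D\hat w+\frac12\Psi\hat w)$, Step 2 gives

$$\big\langle e^{\xi(t-t',z)}D\tau(t-2[z^{-1}])\,\tau(t'+2[z^{-1}])\big\rangle=2\tau(t)D\tau(t')-D\tau(t)\,\tau(t').$$

Subtract the same equation with $t\leftrightarrow t'$ and $z\to-z$. The right side becomes $-3\{D\tau(t)\tau(t')-\tau(t)D\tau(t')\}$. Replacing $(t,t')$ by $(t+y,t-y)$ gives $ZF_1=-3F_1$.

*Step 4: the converse.* For odd $n\ge3$, the partition $(n-1,1)$ has 2-core $(2,1)$, so (4.1) implies (4.2). Assume only (4.2).

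We have $\bar s_{(n-1,1)}=p_1\bar h_{n-1}-\bar h_n$, where $\sum\bar h_ja^j=\exp\sum_{n\ \rm odd}p_na^n/n$. Since $F_1$ is odd in $y$, (4.2) is equivalent to

$$(\partial_{y_1}+z)F_1\big|_{y=-[z^{-1}]}=0 .\tag{4.5}$$

Shift $t$ to $t-[z^{-1}]$ and divide by $\tau(t)^2$. The result is (4.3), with $\hat w$ defined by (2.1), $\Psi=2D\log\tau$ and $\Phi=\Psi_x$. In terms of

$$\rho=D\log\hat w=\tfrac12\{\Psi(t-2[z^{-1}])-\Psi(t)\},$$

it reads

$$\rho_x+z\rho+\rho D\rho+\Psi_x=0 .\tag{4.6}$$

This is Mathieu's super-Gardner transformation [2].

For odd $n\ge3$, the coefficient of $z^{1-n}$ in (4.6) is $-\partial_n\Psi/n$ plus an expression involving only derivatives in $\theta,t_1,\dots,t_{n-2}$. By induction on $n$, a solution $\Psi$ of (4.6) is therefore determined by its value at $t_3=t_5=\dots=0$.

Let $\tilde\Phi$ be the solution of the hierarchy with the same initial value as $\Psi_x$. Let $\tilde\tau$ be its $\tau$ function from Steps 1–3, and put $\tilde\Psi=2D\log\tilde\tau$. Initially $\Psi-\tilde\Psi$ is independent of $x$, so it has the form $\gamma+\theta c$. Multiplying $\tilde\tau$ by $\exp\frac12(\theta\gamma+cx)$ removes this difference. Both $\Psi$ and $\tilde\Psi$ satisfy (4.6), so they coincide. Thus $\Phi=\tilde\Phi$ solves the hierarchy, and $h=\tau/\tilde\tau$ satisfies $Dh=0$.

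*Step 5: uniqueness.* Suppose in addition that $ZF_0=F_0$. Since $h$ is independent of $x$ and $\theta$, the operators $W$ of $\tau$ and $\tilde\tau$ differ by a right factor that commutes with $\partial$. They define the same $L$. By the BKP theorem, $h=c\exp(\sum c_nt_n)$, and these constants do not depend on $\theta$. Hence $h$ is a super-gauge factor. ∎

The hierarchy can also be written as one lattice equation.

**Corollary.** *Every $\tau$ function satisfies*

$$(a-b)\,{\bf S}_x\,\tau(t+2[a]+2[b])\bullet\tau(t)=(a+b)\,{\bf S}_x\,\tau(t+2[a])\bullet\tau(t+2[b]).\tag{4.7}$$

*Conversely, every invertible even solution of (4.7) gives a solution of the hierarchy.*

*Proof.* At $y=[a]+[b]$ we have

$$e^{2\xi(y,z)}=1+\frac{a+b}{a-b}\Big(\frac{1+az}{1-az}-\frac{1+bz}{1-bz}\Big).$$

By (4.4) and the oddness of $F_1$, the identity $ZF_1=-3F_1$ becomes

$$(a-b)F_1([a]+[b])=(a+b)F_1([a]-[b]).$$

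After a shift of $t$, this is (4.7). Conversely, its term of first order in $b$, at $a=-1/z$, is (4.5). ∎

## V. All the bilinear equations of the hierarchy

Since ${\bf S}_x^2={\bf D}_1$, the general super-Hirota equation with complex coefficients is

$$\{Q({\bf D})+{\bf S}_xP({\bf D})\}\,\tau\bullet\tau=0,\qquad P,Q\in\Gamma .\tag{5.1}$$

Terms of odd weight in $Q$, and of even weight in $P$, vanish for every even superfield. We call them trivial.

**Theorem 2.** *Equation (5.1) holds for all $\tau$ functions, over all Grassmann algebras, if and only if*

$$Q\in\bigoplus_{r\ne0}\Gamma_r,\qquad P\in\bigoplus_{r\ne1}\Gamma_r .$$

*The number of independent nontrivial equations whose polynomial has weight $n$ is*

$$p_{\rm odd}(n)-p(\lfloor n/2\rfloor),$$

*where $p$ counts partitions and $p_{\rm odd}$ counts partitions into odd parts.*

The proof tests (5.1) on explicit solutions. These are purely fermionic analogues of the dressed solitons of [9].

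Let $\zeta_1,\dots,\zeta_N$ be Grassmann generators, and let $k_i+k_j\neq0$ for $i\ne j$. For $I\subset\{1,\dots,N\}$, let $\zeta_I$ be the ordered product of the $\zeta_i$ with $i\in I$. A *pairing* of $I$ is a splitting into pairs, with one element left over when $|I|$ is odd. Put

$$b_I=\prod_{i<j\in I}\frac{k_i-k_j}{k_i+k_j},\qquad H_I=\sum_{\text{pairings of }I}\ \prod_{\text{pairs }\{i,j\}}\frac1{k_i+k_j},\qquad \Pi=\prod_{1\le i<j\le N}(k_i+k_j).$$

For $|J|=\lfloor N/2\rfloor$ or $\lceil N/2\rceil$, let $A_J$ be the permanent of the matrix $(1/(k_i+k_j))_{i\in J,\,j\notin J}$. If $N$ is odd, this matrix is first made square by adding a row or column of ones.

**Lemma 3.** *The superfield*

$$\tau=\sum_I(-2)^{\lfloor|I|/2\rfloor}\,\theta^{\,|I|\bmod2}\,\zeta_I\,b_IH_I\,\exp\sum_{i\in I}\xi(t,k_i)\tag{5.2}$$

*is a $\tau$ function. Let $m=\lceil N/2\rceil$. At $\theta=0$, the coefficient of $\zeta_1\cdots\zeta_N$ in $Q({\bf D})\tau\bullet\tau$ for even $N$, and in ${\bf S}_xQ({\bf D})\tau\bullet\tau$ for odd $N$, is a nonzero multiple of*

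$$\sum_{|J|=m}A_JQ_J .\tag{5.3}$$

*Proof.* Write $\tau=f+\theta g$, and let the subscripts $\pm$ denote the arguments $t\pm y$. Then

$$
\begin{aligned}
F_0&=f_+f_-+\theta(g_+f_-+f_+g_-),\\
F_1&=g_+f_--f_+g_-+\theta\{\partial_{y_1}(f_+f_-)-2g_+g_-\}.
\end{aligned}
$$

The coefficient of $\zeta_I$ involves only the $k_i$ with $i\in I$. It is therefore enough to study the coefficient of $\zeta_1\cdots\zeta_N$ for every $N$.

Consider a term in which $I$ comes from the first factor and its complement $I'$ from the second. Put $\sigma_i=1$ on $I$ and $\sigma_i=-1$ on $I'$. Comparing factors gives

$$\zeta_I\zeta_{I'}\,b_Ib_{I'}=(-1)^{\lfloor|I'|/2\rfloor}\,\Delta(\sigma k)\,\Pi^{-1}\zeta_1\cdots\zeta_N .$$

The coefficient in each component thus has the form

$$\Pi^{-1}e^{\sum\xi(t,k_i)}\sum_\sigma c(\sigma)\,\Delta(\sigma k)\,e^{\sum\xi(y,\sigma_ik_i)} .\tag{5.4}$$

To compute $c(\sigma)$, set

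$$\mu=\sum_{\text{pairings of }\{1,\dots,N\}}\ \prod_{\text{pairs}}\frac{\sigma_i+\sigma_j}{2(k_i+k_j)}\qquad(N\text{ even}).$$

Let $\mu_i$ (for $N$ odd) and $\mu_{ij}$ (for $N$ even) be the same sum with the indicated indices omitted. The factor $(\sigma_i+\sigma_j)/2$ is $1$ for a pair in $I$, $-1$ for a pair in $I'$, and $0$ for a split pair. It therefore accounts for the sign $(-1)^{\lfloor|I'|/2\rfloor}$. A leftover index $i$ carries the factor $(1\pm\sigma_i)/2$, according to the side on which it lies. We obtain:

| Component | $N$ | $c(\sigma)$ |
|---|---|---|
| $f_+f_-$ | $2m$ | $(-2)^m\mu=(-1)^m\sum_{\lvert J\rvert=m}\sigma_JA_J$ |
| $g_+f_-+f_+g_-$ | $2m-1$ | $(-2)^{m-1}\sum_i\mu_i=(-1)^{m-1}\sum_{\lvert J\rvert=m-1}\sigma_JA_J$ |
| $g_+f_--f_+g_-$ | $2m-1$ | $(-2)^{m-1}\sum_i\sigma_i\mu_i=(-1)^{m-1}\sum_{\lvert J\rvert=m}\sigma_JA_J$ |
| $\partial_{y_1}(f_+f_-)$ | $2m$ | $(-2)^m\sum_{i<j}\frac12(1+\sigma_i\sigma_j)\mu_{ij}$ |
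| $-2g_+g_-$ | $2m$ | $(-2)^m\sum_{i<j}\frac12(1-\sigma_i\sigma_j)\mu_{ij}$ |

The fourth row uses $(\sigma_ik_i+\sigma_jk_j)(\sigma_i+\sigma_j)=(k_i+k_j)(1+\sigma_i\sigma_j)$. The last two rows add up to $(-2)^m\sum_{i<j}\mu_{ij}$, which contains only monomials $\sigma_J$ with $|J|=m-1$.

By (2.5), $F_0$ therefore involves only $\sigma_J$ with $|J|=\nu(0,N)$, and $F_1$ only those with $|J|=\nu(1,N)$. Applying $Q(\partial_y)$ at $y=0$ to (5.4) turns each $\sigma_J$ into $2^NQ_J$. Lemma 1(ii) now gives (1.1). The first and third rows give (5.3). ∎

It remains to show that the single condition (5.3) forces every $Q_J$ to vanish. We use a differential system of Knizhnik–Zamolodchikov type [19]. Its derivation below is an elementary version of the usual current-algebra argument. Write $k_J=\prod_{i\in J}k_i$.

**Lemma 4.** *Let $m=\lceil N/2\rceil$. The functions $k_JA_J$ with $|J|=m$ are linearly independent over the field $\mathbb C(k_1^2,\dots,k_N^2)$.*

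*Proof. Step 1: an identity for permanents.* For two lists of equal length, let ${\rm Per}(\cdot\,|\,\cdot)$ be the permanent whose entries are $1/(\text{row variable}+\text{column variable})$. Take generic lists $\alpha$ and $\beta$ of lengths $m-1$ and $m$, and put

$$\varphi(a)={\rm Per}(a,\alpha\,|\,\beta),\qquad \varphi_j(b)={\rm Per}(\beta_j,\alpha\,|\,b,\beta\setminus\beta_j).$$

Expanding along the column $b$, write

$${\rm Per}(a,c,\alpha\,|\,b,\beta)=T(a,b,c)+\frac{\varphi(c)}{a+b}+\frac{\varphi(a)}{c+b}.\tag{5.5}$$

Here $T$ collects the terms in which $b$ is matched with an element of $\alpha$. It is regular at $(k,k,-k)$ for generic $k$. We compute this value in two ways.

First put $c=-a$. As a function of $a$, the left side of (5.5) vanishes at infinity and has simple poles at $\pm b$ and $\pm\beta_j$. Its partial fraction expansion is

$$\frac{2b\,\varphi(b)}{b^2-a^2}+\sum_j\frac{2\beta_j\,\varphi_j(b)}{\beta_j^2-a^2}.$$

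Letting $a,b\to k$ in (5.5) gives

$$T(k,k,-k)=\frac{\varphi(k)-\varphi(-k)}{2k}+\varphi'(k)+\sum_j\frac{2\beta_j\,\varphi_j(k)}{\beta_j^2-k^2}.$$

Next, omit the terms of (5.5) in which $c$ is matched with $b$, and put $c=-b$. What remains vanishes as $b\to\infty$ and has simple poles at $b=-a,-\alpha_l,\beta_j$. At each pole the complementary permanent is $\varphi(a)$. Thus

$$T(a,b,-b)+\frac{\varphi(-b)}{a+b}=\varphi(a)\Big\{\frac1{a+b}+\sum_l\frac1{b+\alpha_l}+\sum_j\frac1{\beta_j-b}\Big\}.$$

Putting $a=b=k$ and comparing the two results, we find

$$\varphi'(k)=\varphi(k)\Big\{\sum_l\frac1{k+\alpha_l}-\sum_j\frac1{k-\beta_j}\Big\}+\sum_j\frac{2\beta_j\,\varphi_j(k)}{k^2-\beta_j^2}.\tag{5.6}$$

*Step 2: the differential system.* Let $\sum'_j$ run over those $j$ for which exactly one of $i,j$ lies in $J$. Let $(ij)J$ be the set obtained by exchanging $i$ and $j$. For even $N$, (5.6) and its transpose give

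$$\frac{\partial A_J}{\partial k_i}=A_J\sum_{j\ne i}\frac1{k_i+k_j}+{\sum_j}'\,\frac{2\,(k_jA_{(ij)J}-k_iA_J)}{k_i^2-k_j^2}.$$

The same equation holds for odd $N$. To see this, take the equation for $N+1$ variables with $N+1\notin J$, multiply it by $k_{N+1}$, and let $k_{N+1}\to\infty$. The terms with $j=N+1$ tend to zero.

Put $R_J=k_JA_J/\Pi$. Then

$$k_i\frac{\partial R_J}{\partial k_i}=\epsilon_{iJ}R_J+{\sum_j}'\,\frac{2\,(k_l^2R_{(ij)J}-k_i^2R_J)}{k_i^2-k_j^2}.\tag{5.7}$$

Here $l$ is the member of $\{i,j\}$ that lies in $J$, and $\epsilon_{iJ}$ is $1$ if $i\in J$ and $0$ otherwise. This is a linear system for a vector $R$ with $\binom Nm$ components, and it is invariant under each sign change $k_i\to-k_i$.

Decompose $R=\sum_UR^U$, where $R^U$ is odd in the $k_i$ with $i\in U$ and even in the others. By the invariance, every $R^U$ solves (5.7).

*Step 3: a fundamental set of solutions.* We claim that $R^U\neq0$ whenever $|U|=m$. By permutation symmetry, it is enough to treat $U=\{1,3,5,\dots\}$. Take the component $J=U$, and expand

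$$\Delta(k_1^2,\dots,k_N^2)\,R_J=\Delta(k)\,k_JA_J$$

in the region $|k_1|\gg\dots\gg|k_N|$.

To leading order, a pair in $A_J$ contributes $1/k_i$, where $i$ is its smaller index. In any pairing, the $s$-th of these smaller indices is at most $2s-1$ for even $N$, and at most $2s$ for odd $N$. Equality for all $s$ holds only for the pairing $(12)(34)\cdots$ in the first case, and $(23)(45)\cdots$ in the second. The leading monomial of $k_JA_J$ is therefore

$$1\quad(N\text{ even}),\qquad \frac{k_1k_3\cdots k_N}{k_2k_4\cdots k_{N-1}}\quad(N\text{ odd}).$$

Multiply it by the leading monomial $\prod k_i^{N-i}$ of $\Delta(k)$. In both cases the exponent of $k_i$ is odd exactly when $i$ is odd. This proves the claim.

The $\binom Nm$ vectors $R^U$ with $|U|=m$ have different parities, so they are linearly independent over $\mathbb C$. A solution of (5.7) that vanishes at a regular point of the system vanishes identically. Hence the square matrix $(R^U_J)$ is invertible.

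Finally, suppose that $\sum_Jr_Jk_JA_J=0$ with $r_J\in\mathbb C(k_1^2,\dots,k_N^2)$. Dividing by $\Pi$ and separating parities gives $\sum_Jr_JR^U_J=0$ for every $U$. Therefore all $r_J$ vanish. ∎

*Proof of Theorem 2.* Sufficiency is (1.1). For necessity, note that the two terms of (5.1) have opposite Grassmann parity, so they vanish separately.

Apply the first term to (5.2) with $N=2m$. By Lemma 3, $\sum_{|J|=m}A_JQ_J=0$ for generic $k$, and hence identically. Each $Q_J$ is $k_J$ times a polynomial in the $k_i^2$, so Lemma 4 gives $Q_J=0$ for all $|J|=m$. Since $m=\nu(0,2m)$ and $m$ is arbitrary, Lemma 1(ii) shows that $Q$ has no component in $\Gamma_0$.

The same argument with $N=2m-1$ and $m=\nu(1,2m-1)$ shows that $P$ has no component in $\Gamma_1$.

In weight $n$, the space $\Gamma$ has dimension $p_{\rm odd}(n)$. By Lemma 1(i), the excluded subspace has dimension $p(\lfloor n/2\rfloor)$. This subspace lies in $\Gamma_0$ for even $n$ and in $\Gamma_1$ for odd $n$. The count follows. ∎

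For $n=3,4,\dots,10$, the numbers of nontrivial equations are $1,0,1,1,2,1,3,3$. The first three equations come from $\lambda=(2,1)$, $(4,1)$ and $(3,2,1)$:

$$
\begin{aligned}
{\bf S}_x({\bf D}_1^3-{\bf D}_3)\,\tau\bullet\tau&=0,\\
{\bf S}_x({\bf D}_1^5+5{\bf D}_1^2{\bf D}_3-6{\bf D}_5)\,\tau\bullet\tau&=0,\\
({\bf D}_1^6-5{\bf D}_1^3{\bf D}_3-5{\bf D}_3^2+9{\bf D}_1{\bf D}_5)\,\tau\bullet\tau&=0 .
\end{aligned}
$$

The even equations of the hierarchy are exactly those of BKP.

Theorem 2 also decides when a KdV equation ${\bf D}_xP({\bf D})f\bullet f=0$ extends to the SUSY hierarchy by replacing the factor ${\bf D}_x$ with ${\bf S}_x$. It does so precisely when $P$ has no component in $\Gamma_1$, and this can fail. The KdV hierarchy has four independent bilinear equations of weight 8 [20]. At least three independent combinations of them are divisible by ${\bf D}_1$, since ${\bf D}_3{\bf D}_5$ is the only monomial of that weight which is not. The SUSY hierarchy has only two equations with $P$ of weight 7.

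Our results concern the local even flows. Bilinear identities that also include the nonlocal odd flows remain to be studied.
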